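\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\nec}{\mathsf{nec}}
\newcommand{\snec}{\mathsf{s\text{-}nec}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\Qrw}{\mathsf{rw}_\bQ}
\newcommand{\mw}{\mathsf{mw}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\ETH}{\textsf{ETH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Higher connectivity constraints and the $d$-neighbor equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergougnoux and Kant\'e solved the connected and acyclic variants of locally checkable problems in time $2^{O(k)}$, $2^{O(k\log k)}$, $2^{O(k^2)}$ and $n^{O(k)}$, up to polynomial factors, where $k$ is respectively the clique-width, $\bQ$-rank-width, rank-width and mim-width of a given decomposition. They asked about $2$-connectivity and about generalizations of acyclicity.
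We prove that all four running times hold for $p$-edge-connectivity, for every fixed $p$. The last three also hold for $p$-vertex-connectivity, for membership in a proper minor-closed class or a $\mathsf{CMSO}_2$-definable class of bounded tree-width, and for any combination of these constraints.
For $p$-vertex-connectivity with $p\geq2$, the first running time is impossible under \ETH: the optimal dependence on clique-width is $2^{\Theta(k\log k)}$. In terms of the number $s$ of $d$-neighbor equivalence classes, the optimal dependence is $s^{\Theta(\log\log s)}$, whereas it is polynomial for ordinary connectivity.
\end{abstract}

\maketitle

\section{Introduction}

Clique-width, rank-width, $\bQ$-rank-width and mim-width explain why many hard problems become easy on dense but structured graphs. Each of them measures the complexity of the cuts in a \emph{layout}, that is, a recursive splitting of the vertex set. The \emph{$d$-neighbor equivalence} of Bui-Xuan, Telle, and Vatshelle \cite{BTV13} handles local constraints for all these measures at once. If both sides of every cut have at most $s$ equivalence classes, then \textsc{$(\sigma,\rho)$-Dominating Set} problems are solvable in time polynomial in $s$ and $n$.

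Bergougnoux and Kant\'e \cite{BK21} added the constraint that the solution be connected, and obtained the first row of Table~\ref{tab:results}. They obtained the first four of these bounds for acyclicity as well. In their conclusion, they asked whether the $d$-neighbor equivalence can also deal with $2$-connectivity, and with the generalizations of \textsc{Feedback Vertex Set} from \cite{BBKM19}, where the blocks of the solution must be small.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\caption{Running times, up to a factor $n^{O(1)}$. A star marks a bound that Theorem~\ref{thm:lower} shows to be optimal under \ETH{} for every $p\geq2$.}\label{tab:results}
\begin{tabular}{l|c|c|c|c|c}
\hline
Constraint & Clique-width & $\bQ$-rank-width & Rank-width & Mim-width & $s$ classes\\ \hline
connected \cite{BK21} & $2^{O(k)}$ & $2^{O(k\log k)}$ & $2^{O(k^2)}$ & $n^{O(k)}$ & $s^{O(1)}$\\ \hline
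$p$-edge-connected & $2^{O(k)}$ & $2^{O(k\log k)}$ & $2^{O(k^2)}$ & $n^{O(k)}$ & $s^{O(\log\log s)}$\\
$p$-connected & $2^{O(k\log k)}\ \star$ & $2^{O(k\log k)}\ \star$ & $2^{O(k^2)}$ & $n^{O(k)}$ & $s^{O(\log\log s)}\ \star$\\
sparse classes & $2^{O(k\log k)}$ & $2^{O(k\log k)}$ & $2^{O(k^2)}$ & $n^{O(k)}$ & $s^{O(\log\log s)}$\\ \hline
\end{tabular}
\end{table}

\subsection*{Our contributions}
We extend the theorem of \cite{BK21} to every fixed order of connectivity. Our main result, Theorem~\ref{thm:main}, solves any weighted locally checkable partitioning problem in which prescribed unions of parts must be $p$-connected or $p$-edge-connected. These unions can also be required to belong to a \emph{sparse class}, by which we mean a proper minor-closed class or a $\mathsf{CMSO}_2$-definable class of bounded tree-width. This covers forests and the classes of \cite{BBKM19} for any fixed block size.

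For edge-connectivity and acyclicity, Theorem~\ref{thm:edge} makes the dependence on clique-width single-exponential. Together, the two theorems contain the four width bounds of \cite{BK21} for connected and acyclic problems. All our algorithms are deterministic.

The most natural extension of \cite{BK21} would be a running time polynomial in $s$ for every $p$. We disprove this under the exponential time hypothesis (\ETH). By Theorem~\ref{thm:lower}, for each $p\geq2$, unweighted \textsc{$p$-Connected Dominating Set} has no $2^{o(k\log k)}n^{O(1)}$ time algorithm for clique-width $k$, and hence no $s^{o(\log\log s)}n^{O(1)}$ time algorithm. Both bounds match our algorithm.

\subsection*{Our approach}
Let $X$ and $Y$ be the parts of a solution on the two sides of a cut, and let $k$ bound the induced matchings across this cut. A constant number of rounds of breadth-first search split the edges between $X$ and $Y$ into small stars and $O(k)$ highly connected clusters. Replacing each cluster by a few new vertices preserves our constraints and turns the cut into a vertex separator of size $O(k)$. Known results on separators then apply.

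Guessing this separator would be too expensive for clique-width and $\bQ$-rank-width. Instead, we introduce a labeled version of the $d$-neighbor equivalence. We prove that it has few classes, and that a constant number of these classes suffice to reconstruct one side of the separator without knowing the other side.

\subsection*{Relation to previous works}
For fixed $p$, the connectivity problems above are fixed-parameter tractable in clique-width by \cite{CMR00}, with a much larger dependence on the width. For bounded mim-width, we know of no earlier polynomial time algorithm even for \textsc{$2$-Connected Dominating Set}. The closest extension of \cite{BK21} is the logic of Bergougnoux, Dreier, and Jaffke \cite{BDJ23}, whose global predicates are connectivity and acyclicity. Higher edge-connectivity was studied for tree-width in \cite{CDK21}, and sparse induced subgraphs were studied for induced matching tree-width in \cite{BFK25}.

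Our problems include \textsc{Independent Set}, so the bound for rank-width is optimal under \ETH{} by \cite{BKN23}; see \cite{LM26} for domination problems. The same holds for mim-width, since the graphs of \cite{BKN23} have $2^{O(k)}$ vertices and come with a layout of rank-width $O(k)$.

Section~\ref{sec:rep} is a version of the rank-based approach of \cite{BCKN15,BK21}. The iterated layering of section~\ref{sec:peel} goes back to Wagner's construction of clique minors \cite{Wagner64}, and repeated searches were used to certify connectivity in \cite{CKT93}. The results on separators that we use are stated in Theorem~\ref{thm:known}.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} gives the definitions. Sections~\ref{sec:label}, \ref{sec:rep} and~\ref{sec:peel} develop the tools, and section~\ref{sec:main} proves the main theorem. Section~\ref{sec:edge} treats edge-connectivity for clique-width, and section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusion} states what remains open.

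\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. Hidden constants may depend on the problem being solved. Inside $O(\cdot)$, parameters and logarithms are taken to be at least $1$.

\subsection*{Graphs}
The input graph $G$ has $n$ vertices, which are ordered arbitrarily. We write $\comp A=V(G)\setminus A$. For disjoint sets $X$ and $Y$, the bipartite graph formed by the edges between them is $G[X,Y]$. A graph is \emph{$p$-connected} if it has more than $p$ vertices and deleting fewer than $p$ vertices never disconnects it. It is \emph{$p$-edge-connected} if at least $p$ edges cross every partition of its vertices into two nonempty sets.

A \emph{$t$-boundaried graph} has a set $W$ of $t$ numbered vertices, its \emph{boundary}. Given two such graphs $F$ and $J$, we obtain $F\oplus J$ by identifying boundary vertices with equal numbers. An edge present in both is kept once. If there is no such edge, then $F$ and $J$ are \emph{edge-disjoint}.

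\subsection*{Layouts and width measures}
A \emph{rooted layout} $\cL$ is a rooted binary tree whose leaves are the vertices of $G$. The set of leaves below a node $x$ is $V_x$. For a set function $\mathsf f$, we put $\mathsf f(\cL)=\max_x\mathsf f(V_x)$.

Consider the adjacency matrix with rows $A$ and columns $\comp A$. Its number of distinct rows is $\mw(A)$, and its ranks over $GF(2)$ and $\bQ$ are $\rw(A)$ and $\Qrw(A)$. The maximum size of an induced matching of $G[A,\comp A]$ is $\mim(A)$. These functions define module-width, rank-width, $\bQ$-rank-width and mim-width, and
\[ \mim(A)\leq\rw(A)\leq\Qrw(A)\leq\mw(A). \]
Clique-width expressions and layouts of bounded module-width can be converted into each other in polynomial time, losing a factor of at most $2$ in the width \cite{Rao06}. If $G$ has rank-width or $\bQ$-rank-width $k$, then a layout of width at most $3k+1$ can be found in time $2^{O(k)}n^{O(1)}$ \cite{OS06,OSV14}.

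\subsection*{The $d$-neighbor equivalence}
For $X,X'\subseteq A$, we write $X\equiv^d_A X'$ if $\min(d,|N(v)\cap X|)=\min(d,|N(v)\cap X'|)$ for all $v\in\comp A$. The number of classes is $\nec_d(A)$, and $\snec_d(A)=\max(\nec_d(A),\nec_d(\comp A))$. Clearly $2^{\mim(A)}\leq\nec_1(A)\leq\nec_d(A)$.

\begin{lemma}[see \cite{BV13,BTV13,OSV14} and {\cite[section~3]{BK21}}]\label{lem:nec}
For fixed $d$, the number $\snec_d(A)$ is bounded by each of $2^{O(\mw(A))}$, $2^{O(\Qrw(A)\log\Qrw(A))}$, $2^{O(\rw(A)^2)}$ and $n^{O(\mim(A))}$. Every $X\subseteq A$ has an equivalent subset of size at most $d\cdot\mim(A)$. Representatives of all classes can be computed in time $(\nec_d(A)\cdot n)^{O(1)}$.
\end{lemma}

\subsection*{Problems}
A \emph{constrained partitioning problem} is specified by a $(q\times q)$-matrix $M$ of finite or co-finite subsets of $\mathbb N$ and by a finite list of \emph{global constraints} $(I,\Pi)$, where $I\subseteq[q]$ and $\Pi$ is a graph class. A \emph{solution} is a coloring $f:V(G)\to[q]$ such that
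\begin{itemize}
\item $|N(v)\cap f^{-1}(j)|\in M[f(v),j]$ for all $v\in V(G)$ and $j\in[q]$, and
\item $G[f^{-1}(I)]\in\Pi$ for every global constraint $(I,\Pi)$.
\end{itemize}
Given $G$ and weights $\w:V(G)\times[q]\to\bQ$, we seek a solution minimizing $\sum_v\w(v,f(v))$. We count arithmetic operations on weights as single steps. We fix $d\geq1$ such that each entry of $M$ contains all or none of the integers that are at least $d$. The case $q=2$ covers $(\sigma,\rho)$-dominating sets and their complements. Negative weights give maximization, and large weights force terminals into the solution.

A class is \emph{admissible} if it is one of the following:
\begin{enumerate}[(i)]
\item the class of $p$-connected graphs, for some $p\geq1$;
\item the class of $p$-edge-connected graphs, for some $p\geq1$;
\item a proper minor-closed class;
\item a $\mathsf{CMSO}_2$-definable class of bounded tree-width.
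\end{enumerate}
Admissible classes are recognizable in polynomial time, by maximum flows, the graph minor theorems of Robertson and Seymour, and Courcelle's theorem.

\section{The labeled neighbor equivalence}\label{sec:label}

Fix a constant $c\geq2$. An \emph{$m$-labeled subset} of $A$ is a set $\alpha\subseteq A\times[m]$. For $v\in\comp A$, let $\alpha(v)$ be the set of labels $a$ such that $(u,a)\in\alpha$ for some neighbor $u$ of $v$.

\begin{definition}
The \emph{view} of $v$ in $\alpha$ is $\alpha(v)$ if $|\alpha(v)|\leq c$, and is the symbol $\infty$ otherwise. Two labeled subsets of $A$ are \emph{equivalent} if every $v\in\comp A$ has the same view in both.
\end{definition}

Adding the same pair to two equivalent sets keeps them equivalent. So we can list representatives of all classes by starting from $\emptyset$ and repeatedly adding a pair to a representative already found. This takes time polynomial in $n$, $m$ and the number of classes.

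\begin{lemma}\label{lem:label}
Let $k=\mim(A)$ and $m=O(k^2)$. The number of classes of $m$-labeled subsets of $A$ is bounded by each of
\[ n^{O(k)},\qquad 2^{O(\rw(A)^2)},\qquad 2^{O(\Qrw(A)\log\Qrw(A))},\qquad \nec_1(A)^{O(\log k)}. \]
\end{lemma}
\begin{proof}
Let $\alpha$ be inclusion-minimal in its class. We first prove that $|\alpha|\leq b:=3(c+1)k$. Deleting a pair $e=(u,a)$ from $\alpha$ changes the view of some vertex $v_e$. Hence $|\alpha(v_e)|\leq c+1$, and $u$ is the only neighbor of $v_e$ with label $a$. Select each label independently with probability $1/(c+1)$, and call $e$ \emph{good} if $a$ is the only selected label in $\alpha(v_e)$. This has probability at least $1/(3(c+1))$.

Suppose that $e=(u,a)$ and $e'=(u',a')$ are good and that $u'$ is adjacent to $v_e$. Then $a'=a$, and therefore $u'=u$. So the edges $uv_e$ of the good pairs form an induced matching. Taking expectations gives $|\alpha|\leq b$.

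There are thus at most $(nm+1)^b$ classes. The vertices of $A$ have at most $2^{\rw(A)}$ distinct neighborhoods in $\comp A$, so there are also at most $(2^{\rw(A)}m+1)^b$ classes. This proves the first two bounds.

For the other two, note that the view of $v$ is determined by knowing, for each $L\subseteq[m]$ with $|L|\leq c$, whether $\alpha(v)\subseteq L$. For $0\leq j\leq2c$, define
\[ h_j(v)=\sum_{(u,a)\in\alpha,\ u\in N(v)}a^j. \]
These numbers determine the sum of $\prod_{\ell\in L}(a-\ell)^2$ over the same pairs, and this sum is zero exactly when $\alpha(v)\subseteq L$. So the vectors $h_0,\dots,h_{2c}$ determine the class of $\alpha$. Each of them lies in the rational row space of the adjacency matrix, and is therefore determined by its entries on a fixed basis of $\Qrw(A)$ columns. The entries are integers between $0$ and $bm^{2c}$. Hence there are at most $(bm^{2c}+1)^{(2c+1)\Qrw(A)}$ classes. This extends the counting argument of \cite{OSV14}.

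Finally, we use a superimposed code \cite{KS64}. There is a family of $O(\log m)$ subsets of $[m]$ such that, whenever $|L|\leq c$ and $a\notin L$, some member contains $a$ and avoids $L$. Indeed, a random subset works for a given $(a,L)$ with probability at least $2^{-c-1}$, and there are $m^{O(1)}$ such pairs. For a member $S$, let $X_S$ be the set of vertices that have a label in $S$. Then $\alpha(v)\subseteq L$ if and only if, for every member $S$ avoiding $L$, the vertex $v$ has no neighbor in $X_S$. So the $1$-neighbor classes of the sets $X_S$ determine the class of $\alpha$.
\end{proof}

An induced matching of size $m$ exists if and only if all the views $\{1\},\dots,\{m\}$ occur in a single $m$-labeled set. By trying $m=1,2,\dots$, we can compute $\mim(A)$ in time polynomial in $n$ and in any of the bounds of Lemma~\ref{lem:label}. We therefore treat this number as known.

\section{Representative sets}\label{sec:rep}

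The next definition isolates what dynamic programming needs from a constraint. In it, $X$ ranges over the partial solutions on one side of a cut, and $Y$ over those on the other side.

\begin{definition}
A \emph{factorization of size $\Delta$} of a predicate $\Phi(X,Y)$ assigns to each $X$ a subspace $\Lambda(X)$ of $GF(2)^\Delta$, with a basis computable in time $(\Delta n)^{O(1)}$, such that the following holds. Whenever $\Phi(X,Y)$ is true, there is a linear form $\varphi$ that does not vanish on $\Lambda(X)$, and such that $\Phi(X',Y)$ is true for every $X'$ for which $\varphi$ does not vanish on $\Lambda(X')$.
\end{definition}

\begin{theorem}\label{thm:dp}
Consider a constrained partitioning problem with admissible classes, and a rooted layout $\cL$. Suppose that, for each node $x$ and each global constraint $(I,\Pi)$, we have a factorization of size $\Delta$ of the predicate $G[X\cup Y]\in\Pi$, where $X\subseteq V_x$ and $Y\subseteq\comp{V_x}$. Then the problem can be solved in time $(\Delta\cdot\snec_d(\cL)\cdot n)^{O(1)}$.
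\end{theorem}
\begin{proof}
Fix $x$, and let $f$ and $g$ range over the colorings of $V_x$ and $\comp{V_x}$. We first factorize the local constraints, following \cite{BTV13}. Take one coordinate for each tuple $(R_1,\dots,R_q,R'_1,\dots,R'_q)$ of representatives of $d$-neighbor classes, with $R_j\subseteq V_x$ and $R'_j\subseteq\comp{V_x}$. The space of $f$ is spanned by the unit vectors of the tuples such that
\[ f^{-1}(j)\equiv^d_{V_x}R_j\quad\text{and}\quad |N(v)\cap(f^{-1}(j)\cup R'_j)|\in M[f(v),j] \]
for all $j\in[q]$ and $v\in V_x$. If $f\cup g$ satisfies the local constraints, then the coordinate given by the parts of $f$ and $g$ is a suitable linear form.

A form $\varphi_1\otimes\varphi_2$ vanishes on $\Lambda_1\otimes\Lambda_2$ if and only if some $\varphi_i$ vanishes on $\Lambda_i$. So the tensor product over all constraints is a factorization $\Lambda$ of the predicate ``$f\cup g$ is a solution''. Its size is $\Delta'=(\Delta\cdot\snec_d(\cL))^{O(1)}$.

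Call a set of colorings of $V_x$ \emph{representative} if, for every solution $f\cup g$, it contains some $f'$ no heavier than $f$ such that $f'\cup g$ is a solution. To \emph{reduce} such a set, scan it by nondecreasing weight and keep $f$ unless $\Lambda(f)$ is contained in the sum of the spaces kept so far. At most $\Delta'$ colorings are kept. Suppose that $f\cup g$ is a solution and that $f$ is discarded. The corresponding form $\varphi$ does not vanish on $\Lambda(f)$, so it does not vanish on $\Lambda(f')$ for some $f'$ kept earlier. Hence the reduced set is representative.

For a leaf $x$, let $\cD_x$ contain all $q$ colorings. For a node $x$ with children $a$ and $b$, the set $\{f_a\cup f_b: f_a\in\cD_a,\ f_b\in\cD_b\}$ is representative, since we can replace the restriction of a solution first on $V_a$ and then on $V_b$. We reduce this set to get $\cD_x$. At the root, we test each remaining coloring and return a lightest solution, if there is one.
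\end{proof}

\section{From cuts to separators}\label{sec:peel}

Fix $A\subseteq V(G)$ and let $k=\mim(A)$. Consider $X\subseteq A$ and $Y\subseteq\comp A$, and put $H=G[X,Y]$.

\subsection*{Peeling}
We define a set $U_z\subseteq X\cup Y$ for each word $z$ over $\mathbb Z_3$ of length at most $2c-1$. For the empty word, $U_z=X\cup Y$. Words of length $2c-1$ are called \emph{final}.

Suppose that $U_z$ is defined. The \emph{root} of a component of $H[U_z]$ with at least one edge is its first vertex in $Y$. Number these components in the order of their roots. A vertex in component $a$ at distance $i$ from the root has \emph{position} $(a,i)$ and \emph{depth} $i$. Isolated vertices have position $\bot$ and no depth. We have $a\leq k$. We also have $i\leq3k$, since a shortest path with $3k+1$ edges contains an induced matching of size $k+1$. As $H$ is bipartite, the depths of adjacent vertices differ by exactly one.

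Let $z$ be nonfinal. For $r\in\mathbb Z_3$, let $D_{z,r}$ be the set of vertices whose depth is $r$ modulo $3$. A vertex of $D_{z,r+1}$ is \emph{heavy} if it has at least $c$ neighbors in $D_{z,r}$ in the graph $H$. Otherwise it is \emph{light}, and its edges of $H$ to $D_{z,r}$ are \emph{light edges owned} by it. We put
\[ U_{zr}=D_{z,r}\cup\{v\in D_{z,r+1}: v\text{ is heavy}\}. \]
The edges of $H[U_z]$ are partitioned into these light edges and the edges of the three graphs $H[U_{zr}]$. In particular, each light edge has a unique owner.

A \emph{cluster} is the vertex set of a component of $H[U_z]$ with at least one edge, for some final word $z$. There are $O(k)$ clusters, and every edge of $H$ is light or has both ends in a cluster.

\begin{lemma}\label{lem:cluster}
Every cluster $K$ has more than $c$ vertices. Moreover, there are pairwise disjoint sets $P,Q,B_1,\dots,B_c$ with $K\subseteq P\cup Q$ and $|P|\geq c$ such that, in $H$,
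\begin{itemize}
\item each $B_i$ is connected and contains a neighbor of every vertex of $P$, and
\item every vertex of $Q$ has at least $c$ neighbors in $P$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z$ be the final word of $K$. Let $K_0\supseteq\dots\supseteq K_{2c-1}=K$ be the components containing $K$ for the successive prefixes of $z$. Fix $j\leq2c-2$ and let $r$ be letter number $j+1$ of $z$. Every edge of $H[K_{j+1}]$ joins depths $i$ and $i+1$ of $K_j$, for some $i\equiv r\pmod3$. By connectivity, $i$ is the same for all these edges.

Let $P_j$ and $Q_j$ be the vertices of $K_{j+1}$ at depths $i$ and $i+1$. The vertices of $Q_j$ are heavy, so each has at least $c$ neighbors in $P_j$. Thus $|K_{j+1}|>c$ and $|P_j|\geq c\geq2$, which forces $i\geq1$. The vertices of $K_j$ of depth less than $i$ form a connected set $C_j\subseteq K_j\setminus K_{j+1}$ that contains a neighbor of every vertex of $P_j$. The sets $C_j$ are pairwise disjoint.

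Each $P_j$ equals $K_{j+1}\cap X$ or $K_{j+1}\cap Y$. Among the $2c-1$ indices, choose $j_1<\dots<j_c$ for which the side is the same. Then $P_{j_1}\supseteq\dots\supseteq P_{j_c}$, and we take $P=P_{j_c}$, $Q=Q_{j_c}$ and $B_i=C_{j_i}$.
\end{proof}

Let $G^*(X,Y)$ be the graph obtained from $G[X\cup Y]$ as follows. Delete the edges of $H$ that are not light. Then, for each cluster $K$, add $c$ new vertices, called its \emph{hubs}, adjacent to all of $K$.

\begin{lemma}\label{lem:stable}
Let $\Pi$ be admissible. If $c$ is large enough in terms of $\Pi$, then $G[X\cup Y]\in\Pi$ if and only if $G^*(X,Y)\in\Pi$.
\end{lemma}
\begin{proof}
Write $G'=G[X\cup Y]$ and $G^*=G^*(X,Y)$. If there is no cluster, then $G'=G^*$. Otherwise both graphs have a $K_{c,c}$ minor, by Lemma~\ref{lem:cluster}. This settles types (iii) and (iv), which exclude this minor for large $c$. For types (i) and (ii), take $c\geq p$. Both graphs then have more than $p$ vertices.

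Let $S$ be a set of fewer than $p$ vertices of $G^*$. For a cluster $K$, one of the sets $B_i$ of Lemma~\ref{lem:cluster} avoids $S$, and each vertex of $Q$ has a neighbor in $P\setminus S$. So $K\setminus S$ lies in one component of $G'-S$. It also lies in one component of $G^*-S$, because some hub of $K$ survives. Hence two vertices of $G'-S$ are connected in $G'-S$ if and only if they are connected in $G^*-S$. Every hub has a neighbor outside $S$, so $G'-S$ is connected if and only if $G^*-S$ is. This settles type (i).

Consider a bipartition of $G'$ crossed by fewer than $p$ edges. For each cluster, there is an $i$ such that no edge inside $B_i$ or between $B_i$ and $P$ crosses it. So $P$ lies on one side, and then so does $Q$. Placing the hubs on the side of their cluster gives a bipartition of $G^*$ crossed by fewer than $p$ edges. Conversely, such a bipartition of $G^*$ keeps each cluster together with its hubs, since $K_{c,|K|}$ is $c$-edge-connected. Its restriction to $G'$ has two nonempty sides and is crossed by the same edges.
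\end{proof}

\subsection*{Names and signatures}
For each pair $(z,r)$, delete vertices from $D_{z,r}\cap X$ greedily, in the fixed order, as long as its $c$-neighbor class over $A$ is preserved. The remaining set is inclusion-minimal in its class, so it has at most $ck$ vertices by Lemma~\ref{lem:nec}. Let $S_X$ be the union of these sets. Then $|S_X|=O(k)$. Give its vertices the \emph{names} $1,\dots,|S_X|$ in order, and give the name $0$ to the other vertices of $X$. Define $S_Y$ and the names on $Y$ symmetrically.

\begin{fact}\label{fact:names}
Let $D$ be a set on one side of the cut, labeled by names. Suppose that the nonzero names are distinct, and that $D$ has a $c$-neighbor equivalent subset $R$ in which all names are nonzero. A vertex $v$ on the other side has fewer than $c$ neighbors in $D$ if and only if its view is a set of fewer than $c$ names. In that case, these neighbors have nonzero names and the view lists them.
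\end{fact}

Indeed, if $v$ has fewer than $c$ neighbors in $D$, then they all lie in $R$. Otherwise $v$ has at least $c$ neighbors in $R$, and their names are distinct.

The \emph{signature of $X$} in the pair $(X,Y)$ consists of the integer $|S_X|$ and the equivalence classes of the following labeled sets:
\begin{itemize}
\item each set $U_z\cap X$, labeled by the positions in $H[U_z]$;
\item each set $D_{z,r}\cap X$, labeled by the names.
\end{itemize}
The signature of $Y$ is defined symmetrically. A \emph{signature over} $A$ or $\comp A$ is any tuple of this form. It consists of an integer of value $O(k)$ and of $O(1)$ classes of $O(k^2)$-labeled sets.

The next theorem says that the signatures determine how $G^*(X,Y)$ splits along a small separator.

\begin{theorem}\label{thm:split}
There is a polynomial time algorithm that, given $X\subseteq A$ and a signature $\mu$ over $\comp A$, either fails or returns a signature $\sig(X,\mu)$ over $A$ and a boundaried graph $F(X,\mu)$ with $O(k)$ boundary vertices. It has the following property.

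If $\mu$ is the signature of $Y$ in a pair $(X,Y)$, then the algorithm does not fail on $(X,\mu)$. Moreover, there is a boundaried graph $J$ such that, for every $X'\subseteq A$ with $\sig(X',\mu)=\sig(X,\mu)$, the graphs $F(X',\mu)$ and $J$ are edge-disjoint and
\[ F(X',\mu)\oplus J=G^*(X',Y). \]
\end{theorem}
\begin{proof}
We first split $G^*(X,Y)$. The boundary $W$ consists of $S_X$, then $S_Y$, both ordered by name, and then the hubs, ordered by the word and the number of their cluster. Let $F$ have vertex set $X\cup W$. Its edges are those of $G[X]$, the light edges owned by vertices of $X$, and the edges between $X$ and the hubs. This is well defined by Fact~\ref{fact:names}. Define $J$ symmetrically from $Y$. Then $F$ and $J$ are edge-disjoint and $F\oplus J=G^*(X,Y)$.

The algorithm reconstructs $F$ from $X$ and $\mu$, treating the words by increasing length. Suppose that it has computed $U_z\cap X$. For each vertex $v$ of this set, it reads the view of $v$ in the class of positions that $\mu$ gives for $z$.
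\begin{itemize}
\item If the view is empty, then $v$ gets position $\bot$.
\item If it is $\{(a,i)\}$ or $\{(a,i),(a,i+2)\}$, with $i<3k$, then $v$ gets position $(a,i+1)$.
\item In any other case, the algorithm fails.
\end{itemize}
This gives the sets $D_{z,r}\cap X$. Using Fact~\ref{fact:names} and the classes of names in $\mu$, the algorithm decides which vertices are light and to which names their light edges go. It fails if such a name is $0$ or exceeds the integer in $\mu$. This gives the sets $U_{zr}\cap X$. At the end, it computes $S_X$, the names and the signature. Every cluster meets $X$, so the positions for the final words give the hubs, and the algorithm can build $F$.

If $\mu$ is the signature of $Y$ in $(X,Y)$, then the algorithm reproduces the peeling of $(X,Y)$ on $X$. Now suppose that $\sig(X',\mu)=\sig(X,\mu)$. Let $H'=G[X',Y]$, and let $U'_z$ denote the sets in the peeling of $(X',Y)$. We prove by induction on $z$ that $U'_z\cap Y=U_z\cap Y$, and that $U'_z\cap X'$ is the set computed on input $(X',\mu)$. This is clear for the empty word. Assume it for $z$.

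Give the vertices of $U'_z\cap Y$ their positions from $(X,Y)$, and give those of $U'_z\cap X'$ their computed positions. The algorithm did not fail, so every edge of $H'[U'_z]$ joins two positions of the form $(a,i)$ and $(a,i+1)$. Every vertex with position $(a,i)$ and $i>0$ has a neighbor with position $(a,i-1)$. In $X'$, this holds by construction. In $Y$, it holds because each vertex has the same view of the positions on $X'$ as of those on $X$. Finally, for each number $a$ in use, exactly one vertex has position $(a,0)$, and it has a neighbor because its view is nonempty.

It follows that the vertices with first coordinate $a$ form a component, that the second coordinate is the distance to the vertex in position $(a,0)$, and that the vertices with position $\bot$ are isolated. Each of these components meets $Y$ in the same set as before, so it has the same root and number. Thus the assigned positions are the true positions for $(X',Y)$.

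If $z$ is nonfinal, then Fact~\ref{fact:names} now shows that the light vertices of $X'$ and their light edges are computed correctly. The fact also applies to the computed names on $X'$. A vertex of $Y$ has the same views of these names as of the names on $X$. So it is light in both peelings or in neither, and its light edges go to the same names. This completes the induction.

The computed names are therefore the true ones. The two pairs have the same set $S_Y$, their clusters have the same traces on $Y$, and $|S_{X'}|=|S_X|$. Hence splitting $G^*(X',Y)$ gives the graphs $F(X',\mu)$ and $J$.
\end{proof}

\section{Higher connectivity and sparse classes}\label{sec:main}

It remains to check a constraint across a separator. We use the following published results.

\begin{theorem}\label{thm:known}
Let $p$ be fixed.
\begin{enumerate}[\rm(a)]
\item \emph{(Saranurak and Yingchareonthawornchai \cite{SY22}.)} Let $\sep(L,R)$ be the least number of vertices, possibly in $L\cup R$, meeting all paths from $L$ to $R$. For every graph with $t$ terminals, there is a graph with the same terminals and $O(t)$ vertices and edges that has the same value of $\min(p,\sep(L,R))$ for all sets $L,R$ of terminals.
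\item \emph{(Chalermsook et al.\ \cite{CDK21}.)} In a multigraph with $t$ terminals, let $\lambda(L)$ be the least number of edges separating a set $L$ of terminals from the other terminals, truncated at $p$. One can contract all but $O(t)$ edges without changing $\lambda$. Terminals that become identified count as inseparable.
\item \emph{(Baste, Sau, and Thilikos \cite{BST23}.)} Let $\Pi$ be a proper minor-closed class. For every $t$-boundaried graph $J\in\Pi$, there is a $t$-boundaried graph $J'$ with $O(t)$ vertices and the same edges inside the boundary such that $F\oplus J\in\Pi\iff F\oplus J'\in\Pi$ for every $F$ that also has exactly these edges inside the boundary.
\item \emph{(Courcelle \cite{Courcelle90}.)} Let $\Pi$ be $\mathsf{CMSO}_2$-definable. For each $t$, there is a finite set of $t$-boundaried graphs that contains, for every $J$, some $J'$ such that $F\oplus J\in\Pi\iff F\oplus J'\in\Pi$ for all $F$.
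\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:tests}
Let $\Pi$ be admissible. For every $t$, one can list in time $2^{O(t\log t)}$ a family of tests on $t$-boundaried graphs, each running in time $2^{O(t\log t)}$ times a polynomial, with the following property. If $F$ and $J$ are edge-disjoint and $F\oplus J\in\Pi$, then some test accepts $F$, and $F'\oplus J\in\Pi$ for every $F'$ that is accepted by this test and is edge-disjoint from $J$.
\end{lemma}
\begin{proof}
There are $2^{O(t\log t)}$ multigraphs with $O(t)$ numbered vertices and $O(t)$ edges. We treat the four types in turn. The first two are $\mathsf{CMSO}_2$-definable, so for them Theorem~\ref{thm:known}(d) provides the tests ``$F'\oplus J'\in\Pi$'' when $t\leq p$, and we may assume that $t>p$.

\emph{Vertex-connectivity.} For a partition $(L,S,R)$ of the boundary $W$ with $|S|<p$ and $L,R\neq\emptyset$, let $\kappa_J(L,S,R)$ be the least number of nonboundary vertices separating $L$ from $R$ in $J-S$. We set it to $p$ if there is no such set of size less than $p$. We claim that $F\oplus J$ is $p$-connected if and only if
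\begin{enumerate}[(1)]
\item in $F$ and in $J$, every nonempty set of nonboundary vertices has at least $p$ neighbors outside itself, and
\item $|S|+\kappa_F(L,S,R)+\kappa_J(L,S,R)\geq p$ for all these partitions.
\end{enumerate}
A set violating (1) is separated by its neighbors from some boundary vertex, as $t>p$. A violation of (2) gives a separator too, since a path from $L$ to $R$ avoiding $S$ contains such a path inside $F$ or inside $J$. Conversely, take a separator of size less than $p$. If one of the resulting components avoids $W$, then it violates (1). Otherwise, the separator splits $W$ into a partition violating (2).

To list the possible functions $\kappa_J$, replace every boundary vertex of $J$ by $p$ twins, and write $\hat L,\hat S,\hat R$ for the resulting sets. In this graph,
\[ \kappa_J(L,S,R)=\min\bigl(p,\ \sep(\hat L\cup\hat S,\hat R\cup\hat S)-p|S|\bigr). \]
Indeed, a set meeting all these paths contains $\hat S$, and if it has fewer than $p$ further vertices, then it misses a twin of each vertex of $L\cup R$. Theorem~\ref{thm:known}(a), with $pt$ terminals and threshold $p^2$, gives a list of $2^{O(t\log t)}$ functions that contains $\kappa_J$. The test for a function checks (1) for $F'$, and checks (2) with this function in place of $\kappa_J$. Both checks use maximum flows.

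\emph{Edge-connectivity.} Call a nonempty set of nonboundary vertices \emph{weak} if fewer than $p$ edges leave it. Let $\lambda_F$ and $\lambda_J$ be as in Theorem~\ref{thm:known}(b), with terminal set $W$. A bipartition of $F\oplus J$ either splits $W$ or has a side that avoids $W$. Hence, for every $t\geq1$, the graph $F\oplus J$ is $p$-edge-connected if and only if
\begin{equation}\label{eq:edge}
\text{$F$ and $J$ have no weak set, and } \lambda_F(L)+\lambda_J(L)\geq p\text{ whenever }\emptyset\neq L\subsetneq W.
\end{equation}
Theorem~\ref{thm:known}(b) gives a list of $2^{O(t\log t)}$ functions that contains $\lambda_J$, and we obtain the tests as before.

\emph{Minor-closed classes.} Let $E_0$ be the set of edges of $F$ inside $W$. Apply Theorem~\ref{thm:known}(c) to $J+E_0$, which belongs to $\Pi$. The resulting graph $J'$ also belongs to $\Pi$, so it has $O(t)$ edges, among them those of $E_0$. The test $(E_0,J')$ accepts $F'$ if its edges inside $W$ are exactly $E_0$ and $F'\oplus J'\in\Pi$. Adding the other boundary edges of $J'$ to $F'$ changes neither $F'\oplus J'$ nor $F'\oplus J$. So this test has the required property.

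\emph{Classes of bounded tree-width.} We use protrusion replacement \cite{BFL16}. The graph $J$ is a subgraph of a member of $\Pi$, so it has a rooted binary tree decomposition of bounded width. Mark the root and, for each boundary vertex, a node whose bag contains it. Close the marked set under lowest common ancestors. There are $O(t)$ marked nodes, and the other nodes form $O(t)$ subtrees, each adjacent to at most two marked nodes. Thus $J$ consists of a graph with $O(t)$ vertices and edges containing $W$, together with $O(t)$ parts, each attached to it at $O(1)$ vertices. By Theorem~\ref{thm:known}(d), we can replace these parts one at a time by graphs of bounded size. This gives a graph $J'$ with $O(t)$ vertices and edges such that $F'\oplus J\in\Pi\iff F'\oplus J'\in\Pi$ for all $F'$. The test for $J'$ checks whether $F'\oplus J'\in\Pi$.
\end{proof}

We can now prove the main theorem.

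\begin{theorem}\label{thm:main}
Every constrained partitioning problem with admissible classes can be solved, given an $n$-vertex graph and a rooted layout $\cL$, within each of the running times
\[ 2^{O(\Qrw(\cL)\log\Qrw(\cL))}n^{O(1)},\qquad 2^{O(\rw(\cL)^2)}n^{O(1)},\qquad n^{O(\mim(\cL))},\qquad s^{O(\log\log s)}n^{O(1)}, \]
where $s=\snec_d(\cL)$. Without a layout, it can be solved in time $2^{O(k\log k)}n^{O(1)}$ on graphs of clique-width or $\bQ$-rank-width $k$, and in time $2^{O(k^2)}n^{O(1)}$ on graphs of rank-width $k$.
\end{theorem}
\begin{proof}
Fix a class $\Pi$ of the problem, and choose $c$ as in Lemma~\ref{lem:stable}. Fix a node $x$, and let $A=V_x$ and $k=\mim(A)$. We factorize the predicate $G[X\cup Y]\in\Pi$.

Take one coordinate for each triple $(\mu,\nu,\theta)$, where $\mu$ is a signature over $\comp A$, $\nu$ is a signature over $A$, and $\theta$ is a test of Lemma~\ref{lem:tests} for one of the $O(k)$ possible boundary sizes. Let $\Lambda(X)$ be spanned by the unit vectors of the triples such that $\sig(X,\mu)=\nu$ and $\theta$ accepts $F(X,\mu)$.

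Suppose that $G[X\cup Y]\in\Pi$. Let $\mu$ be the signature of $Y$ in $(X,Y)$, and let $J$ be given by Theorem~\ref{thm:split}. By Lemma~\ref{lem:stable}, we have $F(X,\mu)\oplus J\in\Pi$. Let $\theta$ be the test that Lemma~\ref{lem:tests} gives for these two graphs, and let $\varphi$ be the coordinate $(\mu,\sig(X,\mu),\theta)$. It does not vanish on $\Lambda(X)$. If it does not vanish on $\Lambda(X')$, then
\[ G^*(X',Y)=F(X',\mu)\oplus J\in\Pi, \]
and so $G[X'\cup Y]\in\Pi$ by Lemma~\ref{lem:stable}.

The number of coordinates and the time to compute $\Lambda(X)$ are polynomial in $n$, in $2^{k\log k}$, and in the bounds of Lemma~\ref{lem:label} for $A$ and $\comp A$. We have $k\leq\min(n,\rw(A),\Qrw(A),\log_2s)$. The four running times now follow from Theorem~\ref{thm:dp} and Lemma~\ref{lem:nec}. If no layout is given, we first compute one as recalled in section~\ref{sec:prelim}, using that $\bQ$-rank-width is at most clique-width.
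\end{proof}

\section{Edge-connectivity and clique-width}\label{sec:edge}

We now remove the logarithm for edge-connectivity. In this section we work with multigraphs, and $\oplus$ keeps the edges of both sides. The statements about forests are known in substance \cite{BCKN15,BK21}. We include them so that the constraints can be combined.

\begin{lemma}\label{lem:rank}
For $t$-boundaried multigraphs $F$ and $J$ of size $n^{O(1)}$, the predicates ``$F\oplus J$ is a forest'' and ``$F\oplus J$ is $p$-edge-connected'' have factorizations of size $2^{O(t)}$.
\end{lemma}
\begin{proof}
The case $t=0$ is trivial. Otherwise, fix $w_0\in W$. As in \cite{BCKN15}, let $\chi(F)$ be the indicator vector of the sets $Z\subseteq W\setminus\{w_0\}$ such that no component of $F$ meets both $Z$ and $W\setminus Z$. If $j$ components of $F\oplus J$ meet $W$, then $\chi(F)$ and $\chi(J)$ have $2^{j-1}$ common ones. So, over $GF(2)$, we have $\langle\chi(F),\chi(J)\rangle=1$ exactly when $W$ lies in one component. Below, $e_i$ denotes a unit vector.

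\emph{Forests.} If $F$ is a forest with $j$ components meeting $W$, then let $\Lambda(F)$ be spanned by $e_j\otimes\chi(F)$. Otherwise, let $\Lambda(F)=0$. If $F\oplus J$ is a forest, add edges inside $W$ to $J$ to obtain $J^+$ such that $F\oplus J^+$ is a forest with $W$ in one component. Take the inner product with $e_j\otimes\chi(J^+)$ as the linear form. If it does not vanish on $\Lambda(F')$, then $W$ lies in one component of $F'\oplus J^+$. Since $F'$ is a forest with the same value of $j$, this component again has one edge fewer than it has vertices. Hence $F'\oplus J^+$ is a forest, and so is $F'\oplus J$.

\emph{Edge-connectivity.} If $F$ has a weak set, then let $\Lambda(F)=0$. Otherwise, contract edges and delete loops as long as $\lambda_F$ is preserved. This takes time $2^tn^{O(1)}$, and by Theorem~\ref{thm:known}(b) only $O(t)$ edges remain. Create a new boundary, joining each new boundary vertex by $p$ parallel edges to the image of the old one. The result $\tilde F$ has $O(t)$ edges, no weak set, and $\lambda_{\tilde F}=\lambda_F$. By \eqref{eq:edge}, we may replace $F$ by $\tilde F$.

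Replace each edge by two opposite arcs. By Edmonds' theorem \cite{Edmonds73}, $\tilde F\oplus J$ is $p$-edge-connected if and only if it has $p$ arc-disjoint spanning arborescences rooted at $w_0$. Regard an arc set $B$ of one side as a spanning subgraph of that side. Call it \emph{proper} if all its components meet $W$, and its in-degrees are $0$ at $w_0$, at most $1$ on $W$, and exactly $1$ elsewhere. Let $I(B)$ be the set of boundary vertices of in-degree $1$, and let $\bar I(B)$ be its complement in $W\setminus\{w_0\}$.

A spanning arborescence restricts to a proper set on each side. Conversely, proper sets $B$ and $B'$ on the two sides form a spanning arborescence if and only if $I(B)=\bar I(B')$ and their union is connected, that is, if and only if
\[ \bigl\langle e_{I(B)}\otimes\chi(B),\ e_{\bar I(B')}\otimes\chi(B')\bigr\rangle=1. \]
Let $\Lambda(F)$ be spanned by the vectors $\bigotimes_{i=1}^p\bigl(e_{I(B_i)}\otimes\chi(B_i)\bigr)$, over all tuples of pairwise disjoint proper sets $B_1,\dots,B_p$ of $\tilde F$. There are $2^{O(t)}$ such tuples, and the vectors have at most $4^{pt}$ coordinates.

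If $F\oplus J$ is $p$-edge-connected, let $B'_1,\dots,B'_p$ be the restrictions to $J$ of $p$ arc-disjoint arborescences of $\tilde F\oplus J$. The inner product with $\bigotimes_i\bigl(e_{\bar I(B'_i)}\otimes\chi(B'_i)\bigr)$ does not vanish on $\Lambda(F)$. If it does not vanish on $\Lambda(F')$, then it is nonzero on a generator. This generator gives $p$ arc-disjoint spanning arborescences of $\tilde F'\oplus J$, so $F'\oplus J$ is $p$-edge-connected.
\end{proof}

\begin{theorem}\label{thm:edge}
Consider a constrained partitioning problem in which each global constraint asks for a forest or, for some fixed $p$, for a $p$-edge-connected graph. Given a rooted layout of module-width $k$, or a clique-width expression with $k$ labels, it can be solved in time $2^{O(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Fix a node $x$, and partition $V_x$ into at most $k$ sets $A_i$ according to the neighborhood in $\comp{V_x}$. Put $X_i=X\cap A_i$ and $Y_i=Y\cap N(A_i)$. The edges of $G[X,Y]$ are partitioned into the complete bipartite graphs between $X_i$ and $Y_i$. The \emph{type} of $(X,Y)$ is the list of the numbers $\min(p,|X_i|)$ and $\min(p,|Y_i|)$.

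To \emph{tie} two vertices means to join them by $p$ parallel edges. For each $i$, we replace the edges between $X_i$ and $Y_i$ by new vertices, called \emph{ports}.
\begin{itemize}
\item If $|X_i|<p$, then each vertex of $X_i$ is tied to its own port, which is adjacent to all of $Y_i$.
\item If $|X_i|\geq p$ and $|Y_i|<p$, then we do the same with the sides exchanged.
\item Otherwise, one port is tied to all of $X_i\cup Y_i$.
\end{itemize}
A bipartition crossed by fewer than $p$ edges never separates tied vertices. In the last case, such a bipartition of $G[X\cup Y]$ does not split $X_i\cup Y_i$ either. So the new multigraph is $p$-edge-connected if and only if $G[X\cup Y]$ is.

With the at most $pk$ ports as boundary, this multigraph is $F\oplus J$, where $F$ depends only on $X$ and the type, and $J$ only on $Y$ and the type. Use a separate block of coordinates for each of the at most $(p+1)^{2k}$ types. Let $\Lambda(X)$ be the direct sum of the spaces $\Lambda(F)$ of Lemma~\ref{lem:rank} over the types consistent with $X$. Choosing the linear form in the block of the true type shows that this is a factorization of size $2^{O(k)}$.

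For forests, use the types with $p=2$, and discard those in which $|X_i|,|Y_i|\geq2$ for some $i$, as they force a cycle. Whenever $X_i$ and $Y_i$ are both nonempty, replace the edges between them by one port adjacent to $X_i\cup Y_i$. Contracting each port into a side of size one gives back exactly $G[X\cup Y]$, so acyclicity is preserved. We obtain a factorization in the same way. Theorem~\ref{thm:dp} and Lemma~\ref{lem:nec} complete the proof.
\end{proof}

\section{A lower bound for vertex-connectivity}\label{sec:lower}

The problem \textsc{$p$-Connected Dominating Set} asks for a smallest dominating set that induces a $p$-connected graph.

\begin{theorem}\label{thm:lower}
Let $p\geq2$ and $d\geq1$ be fixed. Unless \ETH{} fails, \textsc{$p$-Connected Dominating Set}, given with a rooted layout $\cL$, cannot be solved in time $2^{o(k\log k)}n^{O(1)}$ with $k=\mw(\cL)$, nor in time $s^{o(\log\log s)}n^{O(1)}$ with $s=\snec_d(\cL)$. The first bound also holds for $\bQ$-rank-width, and for clique-width with a given expression.
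\end{theorem}
\begin{proof}
In \textsc{$k\times k$ Permutation Clique}, we are given a graph $\Gamma$ on $[k]\times[k]$, and we ask for a clique with exactly one vertex in each row and each column. Under \ETH, this cannot be decided in time $2^{o(k\log k)}$ \cite{LMS18}. Let $k\geq3$, and let $m$ be the number of nonedges of $\Gamma$. We construct a graph $G$ as follows.
\begin{itemize}
\item Create a clique $C=\{y_u:u\in[k]\times[k]\}$, arranged in rows and columns.
\item For each nonedge $e$ of $\Gamma$ and each of its two ends $u=(i,j)$, create two adjacent vertices, called the \emph{ear} of $(e,u)$. Join one of them to row $i$ of $C$ and the other to column $j$.
\item Create a clique $Z$ of $p-2$ vertices adjacent to all the previous vertices.
\item For each of the following sets, create a \emph{guard}, a new vertex with this set as its neighborhood: each singleton of $Z$; each row and each column of $C$; and, for each nonedge $e$, the four pairs with one vertex in each of the two ears of $e$.
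\end{itemize}
We claim that $\Gamma$ has the required clique if and only if $G$ has a $p$-connected dominating set of size at most $p-2+k+2m$.

Given such a clique, select its $k$ vertices in $C$. For each nonedge $e$, choose an end $u=(i,j)$ outside the clique, and select the ear of $(e,u)$. The selected vertices of row $i$ and column $j$ are distinct, since $y_u$ is not selected. So we have a clique on $k\geq3$ vertices with paths attached at distinct ends, and this graph is $2$-connected. Adding $Z$ makes it $p$-connected. The resulting set is dominating and has the required size.

Conversely, let $D$ be a solution of at most this size. The graph $G[D]$ has no isolated vertex, so every guard has a neighbor in $D$, whether or not it belongs to $D$. Thus $D$ contains $Z$ and meets every row and column. It also contains a whole ear of every nonedge, since otherwise one of the four guards has no neighbor in $D$. This exhausts the budget. So $D$ has exactly one vertex in each row and column, one ear for each nonedge, and nothing else outside $Z$. If $D$ contained both $y_u$ and the ear of $(e,u)$, then the $p-1$ vertices of $Z\cup\{y_u\}$ would separate this ear from the rest of $D\cap C$. Hence every nonedge has an end $u$ with $y_u\notin D$, and $D\cap C$ gives the required clique.

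Order $V(G)$ as follows: first $Z$ and its guards; then the guards of the rows and columns; then, for one nonedge at a time, its two ears and four guards; and finally $C$. Let $A$ be a prefix. Set aside $Z$, its guards, and the at most eight vertices of the nonedge being listed. The neighborhood in $\comp A$ of any other vertex of $A$ is the intersection of $\comp A$ with a row, a column, $C$ or $\emptyset$. So $\mw(A)\leq2k+2p+10$.

The layout whose sets $V_x$ are the prefixes and the singletons therefore has module-width $O(k)$. It has $\bQ$-rank-width $O(k)$, it yields a clique-width expression with $O(k)$ labels, and $s=2^{O(k)}$ by Lemma~\ref{lem:nec}. As $n=O(k^4)$, each of the excluded algorithms would solve \textsc{$k\times k$ Permutation Clique} in time $2^{o(k\log k)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The four width bounds of Bergougnoux and Kant\'e hold for edge-connectivity of every fixed order. For vertex-connectivity, three of them hold, and the exponent for clique-width grows by a logarithmic factor that cannot be avoided under \ETH. For mim-width, the restriction to fixed $p$ is necessary: a $p$-connected graph on $p+1$ vertices is a clique, and \textsc{Clique} is \textsf{NP}-hard for bounded mim-width even with a given layout \cite{BDJ23}.

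We have not settled whether $p$-edge-connectivity, for $p\geq2$, can be handled in time polynomial in $n$ and $\snec_d(\cL)$ for a constant $d$. Theorem~\ref{thm:edge} shows that no lower bound can come from clique-width alone. We have also not tried to optimize the constants in the exponents, which grow at least exponentially with $p$ in our proof of Theorem~\ref{thm:main}.

\end{document}
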